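# A short proof of the coefficient transfer theorem for forward recursive systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendkowski, Bodini and Dovgal showed that the solutions of an infinite forward recursive system inherit the coefficient asymptotics of its limiting system, provided that the equations converge exponentially fast. This theorem underlies their analysis of random closed λ-terms. We give a short proof of it. Iterating the infinite system from the limiting solution $L$, we find that every unknown is an analytic function of $L$ and of the variables. Puiseux expansions then follow by substitution, and the exponential accuracy of truncated systems follows from Cauchy's estimate. The argument also continues the solutions to a delta-domain, and it uses the convergence hypothesis at a single point only.

## 1. Introduction

In de Bruijn's notation [4], each variable of a λ-term is replaced by a number which locates its binder. When these numbers are written in unary, terms become trees, and unrestricted terms are counted by one quadratic equation. Closed terms are harder to count, because the indices allowed at a leaf depend on the number of abstractions above it. If $L_m(z)$ counts the terms which become closed under $m$ additional abstractions, then

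$$L_m=zL_m^2+zL_{m+1}+z\,\frac{1-z^m}{1-z},\qquad m\ge0. \tag{1.1}$$

Systems of this kind were studied by Grygiel and Lescanne [11] and by Bendkowski et al. [2]. Gittenberger and Gołębiewski [10] proved that $[z^n]L_m=\Theta(\rho^{-n}n^{-3/2})$, where $\rho$ is the singularity for unrestricted terms. Bodini, Gittenberger and Gołębiewski [3] sharpened this to an asymptotic equivalent. Both arguments use the explicit quadratic equations. The general theory of Drmota, Gittenberger and Morgenbesser [7] concerns strongly connected infinite systems, and (1.1) is not one of them.

Bendkowski, Bodini and Dovgal [1, Theorem 5.9] then obtained a general result, allowing several unknowns at each level and any number of marking variables. (Our numbering and comparisons refer to the arXiv version of [1].) Their proof encloses each unknown between two sequences of formal power series. It rests on a squeeze lemma, a mean value lemma and a comparison lemma, followed by a singular analysis of matrix Neumann series. Analytic continuation is indicated there only as a possible extension [1, Remark 5.11]. We know of no other proof of the general statement.

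In this paper we replace these steps with one geometrically convergent iteration. The Jacobian of the limiting system at its singularity is a sum $P+Q$, where $Q$ is the part leading from one level to the next. This matrix is critical, so it gives no contraction. On perturbations decaying like $\theta^m$, however, a step to the next level gains a factor $\theta$, and the matrix $P+\theta Q$ is subcritical. The gain leaves room to move past the singularity and yields

$$L_m(z,u)=\Phi_m\bigl(L(z,u),z,u\bigr),$$

where $L$ is the limiting solution and $\Phi_m$ is analytic at all relevant points. Table 1 compares the two approaches.

| | In [1] | Here |
|---|---|---|
| Convergence hypothesis | coefficientwise domination | numerical bound at one point |
| Main step | two-sided bounds on formal series | one iteration |
| Conclusion | coefficient expansions, truncation error | the same, and analytic continuation |

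*Table 1. The two proofs of the transfer theorem.*

Several ingredients have precedents. Approximating from the limiting solution goes back to [3]. The gain coming from exponential decay appears for a single equation in [10], and in [1] it makes a Neumann series converge. Exponential weights on sequences belong to the Lyapunov–Perron method for stable manifolds; see [12] for an account. The final substitution is a subcritical composition in the sense of [9, Section VI.9]. Our contribution is to treat $L$ as an independent variable and to control the iteration on a complex neighbourhood of its graph. No lemma of [1] is used.

Section 2 states the classical tools. Section 3 contains the theorem and its proof. Section 4, which that proof does not need, determines when the leading term of the expansion is non-zero. Section 5 concludes.

## 2. Preliminaries

### 2.1. Notation

Let $u=(u_1,\dots,u_r)$, with $r\ge0$, be the marking variables, and put $w=(z,u)$. Moduli and inequalities of vectors and matrices are taken entrywise, and a strict inequality is strict in every entry. We write $\|\cdot\|$ for the maximum norm and $\operatorname{spr}$ for the spectral radius. For power series, $f\preceq g$ means that no coefficient of $f$ exceeds the corresponding coefficient of $g$.

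### 2.2. Analytic tools

**Proposition 2.1** (Perron–Frobenius [14, Chapter 1]). *Let $A$ be an irreducible non-negative matrix. Then $\operatorname{spr}(A)$ is an eigenvalue with a positive eigenvector. If $0\le A'\le A$ and $A'\ne A$, then $\operatorname{spr}(A')<\operatorname{spr}(A)$.*

**Definition 2.2.** Let $y=F(y,w)$ be a system of $d$ polynomial equations with non-negative coefficients, not all linear in $y$. It is an *irreducible context-free schema* if it has the following properties.

- It is *proper*: $F(0,0)=0$, the Jacobian $\partial_yF$ is nilpotent at $y=0$, $z=0$, and iteration from $y=0$ converges $z$-adically to a solution $L(w)$.
- It is *irreducible*: the graph with an edge $i\to j$ whenever $y_j$ occurs in the $i$th equation is strongly connected.
- It is *aperiodic*: in each component of $L(z,\mathbf 1)$, the differences of the exponents have greatest common divisor $1$.

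**Proposition 2.3** (Drmota–Lalley–Woods [5, 13, 15]; see [6, Section 2.2.5] and [9, Section VII.6]). *For such a schema, the components of $L(z,\mathbf 1)$ have a common radius of convergence $\rho\in(0,\infty)$, and $\tau=L(\rho,\mathbf 1)$ is finite and positive. There are functions $\rho(u)$ and $h(t,u)$, analytic at $\mathbf 1$ and $(0,\mathbf 1)$ respectively, with $\rho(\mathbf 1)=\rho$ and $\partial_th(0,\mathbf 1)<0$, such that $L$ has the following property with $H=h$.*

**(P)** *The series converges near $(0,\mathbf 1)$ and, for some $\varepsilon>0$, continues analytically to*

$$\Delta_\varepsilon=\{(z,u):\ |z|<\rho+\varepsilon,\ \|u-\mathbf 1\|<\varepsilon,\ z/\rho(u)\notin[1,\infty)\}.$$

*Near $(\rho,\mathbf 1)$ the continuation equals $H\bigl(\sqrt{1-z/\rho(u)},\,u\bigr)$.*

**Proposition 2.4** (Transfer theorem [8]; see [9, Section VI.3 and Lemma IX.2]). *Let $f$ have property (P) with a function $H(t,u)=\sum_k c_k(u)t^k$ analytic at $(0,\mathbf 1)$. Then for every $N$, uniformly for $u$ near $\mathbf 1$,*

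$$[z^n]f(z,u)=\sum_{k<N}c_k(u)\,[z^n]\Bigl(1-\frac z{\rho(u)}\Bigr)^{k/2}+O\bigl(|\rho(u)|^{-n}n^{-N/2-1}\bigr). \tag{2.1}$$

## 3. Infinite systems of algebraic equations

### 3.1. Forward recursive systems

We recall the setting of [1, Definition 5.5].

**Definition 3.1.** Let $K_0,K_1,\dots$ and $K$ be vectors of $d$ power series in $(a,b,w)$, where $a$ and $b$ each consist of $d$ variables. Put $E_m=K-K_m$. The *forward recursive system*

$$L_m=K_m(L_m,L_{m+1},w),\qquad m\ge0, \tag{3.1}$$

has the *limiting system* $L=K(L,L,w)$. We say that (3.1)

1. is *infinitely nested* if $0\preceq K_m\preceq K$ for all $m$;
2. *tends to an irreducible context-free schema* if, in addition, its limiting system is such a schema;
3. is *exponentially converging* if $E_m(L,L,w)\preceq A(w)B(w)^m$ for all $m$, where the vector $A(z,\mathbf 1)$ and the scalar $B(z,\mathbf 1)$ are analytic in a disc about $0$ of radius greater than $\rho$, and $|B(\rho,\mathbf 1)|<1$.

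Solutions are understood to have no constant term. This convention and the inequality $K_m\succeq0$ are implicit in [1], where both are used in the proof of Lemma 5.7. The inequality cannot be dropped (Remark 4.3).

From now on we assume conditions 1 and 2, and write

$$\omega=(\rho,\mathbf 1),\qquad p=(\tau,\tau,\omega),\qquad P=\partial_aK(p),\qquad Q=\partial_bK(p).$$

Thus $K(p)=\tau$. Setting $u=\mathbf 1$ and then $z=\rho$ in condition 3 gives a vector $C$ and a number $\beta\in(0,1)$ with

$$E_m(p)\le C\beta^m\qquad(m\ge0). \tag{3.2}$$

This is all that we use of condition 3, and we assume it from now on.

Since $p>0$, the matrix $P+Q$ is irreducible. Moreover,

$$\operatorname{spr}(P+Q)\le1. \tag{3.3}$$

Indeed, let $J(z)$ be the Jacobian of the limiting system at $(L(z,\mathbf 1),z,\mathbf 1)$, where $0<z<\rho$. Differentiating that system gives $\partial_zL\ge J(z)\,\partial_zL$ with $\partial_zL>0$. Hence $\operatorname{spr}J(z)\le1$, and we let $z\to\rho$.

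**Remark 3.2.** Polynomiality enters only through the conclusions of Proposition 2.3 and the convergence of $K$ at $\lambda p$ for some $\lambda>1$. We therefore also allow $K$ to be a power series with these two properties.

**Example 3.3.** For (1.1) we have $K=za^2+zb+z/(1-z)$, which is covered by Remark 3.2. Here $E_m=z^{m+1}/(1-z)$, so (3.2) holds with $\beta=\rho$. The two parts of the Jacobian are $P=1-\rho$ and $Q=\rho$.

Let $T$ be the map $(Y_m)_m\mapsto\bigl(K_m(Y_m,Y_{m+1},w)\bigr)_m$, acting on sequences of vectors of formal series without constant term.

**Lemma 3.4.** *System (3.1) has a unique solution, and every orbit of $T$ converges to it coefficientwise. The orbit $(Y^k_m)$ starting from $Y_m^0=L$ satisfies $0\preceq Y^k_m\preceq L$. Hence $0\preceq L_m\preceq L$.*

*Proof.* Suppose that two sequences agree in total degrees below $n$, and let $e_m$ be the degree $n$ part of their difference. Their images also agree below degree $n$, and in degree $n$ they differ by $\partial_aK_m(0)e_m+\partial_bK_m(0)e_{m+1}$. Any product of $d$ of these matrices lies between $0$ and $(\partial_aK(0)+\partial_bK(0))^d=0$. Thus the images under $T^d$ agree in degree $n$ as well.

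So $T^d$ is a contraction for the $w$-adic metric, which proves the first claim. The bounds follow by induction from $0\preceq K_m\preceq K$ and $K(L,L,w)=L$. ∎

### 3.2. Iteration from the limiting solution

We now replace $L$ by an independent variable $y\in\mathbb C^d$. Define functions of $(y,w)$ by

$$X_m^0=y,\qquad X_m^{k+1}=K_m(X_m^k,X_{m+1}^k,w)+y-K(y,y,w). \tag{3.4}$$

The last two terms cancel on the graph $\Gamma=\{(L(w),w):|w|\le\omega\}$.

**Proposition 3.5.** *Assume that $Q\ne0$. There are an open set $U\supset\Gamma$, a number $q\in(0,1)$ and a vector $v>0$, all depending only on $K$, $C$ and $\beta$, such that $X_m^k$ converges on $U$ to an analytic function $\Phi_m$ as $k\to\infty$, with*

$$|\Phi_m-X_m^k|\le\frac{q^{m+k}}{1-q}\,v. \tag{3.5}$$

*Moreover, $L_m(w)=\Phi_m(L(w),w)$ for $|w|\le\omega$.*

*Proof. First part: the constants.* Put $\theta=\sqrt\beta$, and let $P_\lambda,Q_\lambda$ be the partial Jacobians of $K$ at $\lambda p$. As $Q\neq0$, Proposition 2.1 and (3.3) give $\operatorname{spr}(P+\theta Q)<1$. Fix $\lambda>1$ so close to $1$ that $K$ converges at $\lambda^2p$ and $\operatorname{spr}(P_\lambda+\theta Q_\lambda)<1$. The latter matrix is irreducible, so there are $v>0$ and $q\in[\theta,1)$ with

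$$(P_\lambda+\theta Q_\lambda)v\le qv.$$

Let $D$ be the polydisc $|(a,b,w)|\le\lambda p$. Since $0\preceq K_m\preceq K$, the partial Jacobians of $K_m$ are bounded on $D$ by $P_\lambda$ and $Q_\lambda$. Since $0\preceq E_m\preceq K$, the Cauchy–Schwarz inequality, applied to the monomials of each component, gives on $D$

$$|E_m|\le E_m(\lambda p)\le\sqrt{E_m(p)\,K(\lambda^2p)}\le\theta^mv. \tag{3.6}$$

The last step uses (3.2), after $v$ has been multiplied by a large enough constant.

*Second part: the increments.* Suppose that $|w|\le\lambda\omega$, and that $|X^i_m|\le\lambda\tau$ for all $m$ and all $i\le k$. We claim that

$$|X_m^{i+1}-X_m^i|\le q^i\theta^mv\qquad(m\ge0,\ i\le k). \tag{3.7}$$

For $i=0$ the increment is $-E_m(y,y,w)$, so (3.6) applies. For $i\ge1$, the mean value inequality on the convex set $D$ and induction give

$$
\begin{aligned}
|X_m^{i+1}-X_m^i|&\le P_\lambda|X_m^i-X_m^{i-1}|+Q_\lambda|X_{m+1}^i-X_{m+1}^{i-1}|\\
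&\le q^{i-1}\theta^m(P_\lambda+\theta Q_\lambda)v\le q^i\theta^mv.
\end{aligned}
$$

*Third part: the iterates stay in the polydisc.* Continuity will control the first $N$ steps, and (3.7) all later ones. Choose $\mu\in(1,\lambda)$, and then $N$ with $q^Nv/(1-q)\le(\lambda-\mu)\tau$. For $\eta\ge0$ put

$$s_0=(1+\eta)\tau,\qquad s_{i+1}=K\bigl(s_i,s_i,(1+\eta)\omega\bigr)+\eta\tau.$$

When $\eta=0$, every $s_i$ equals $\tau$. By continuity we can fix $\eta>0$ such that $s_0,\dots,s_N\le\mu\tau$. In particular, $1+\eta<\lambda$. The open set

$$U=\{(y,w):\ |y|<(1+\eta)\tau,\ \ |w|<(1+\eta)\omega,\ \ |y-K(y,y,w)|<\eta\tau\}$$

contains $\Gamma$. On $U$, induction in (3.4) gives $|X_m^i|\le s_i\le\mu\tau$ for all $m$ and all $i\le N$. If $k\ge N$ and the iterates up to step $k$ are bounded by $\lambda\tau$, then (3.7) gives

$$|X_m^{k+1}|\le\mu\tau+\sum_{i=N}^kq^iv\le\lambda\tau.$$

Hence all iterates are analytic and bounded by $\lambda\tau$ on $U$, and (3.7) holds for every $i$. Summing it and using $\theta\le q$, we obtain uniform convergence and (3.5). In particular, $\Phi_m$ is analytic.

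Finally, for $|w|\le\omega$ we have $X_m^k(L(w),w)=Y_m^k(w)$. This tends to $L_m(w)$ by Lemma 3.4 and dominated convergence. ∎

### 3.3. Coefficient transfer

The following statement contains [1, Theorem 5.9]. The expansion (2.1) is the precise meaning of the asymptotic formula given there.

**Theorem 3.6.** *Let (3.1) be an infinitely nested forward recursive system which tends to an irreducible context-free schema. Suppose that it is exponentially converging, or merely that (3.2) holds. Let $\rho(u)$ be the singularity of the limiting system, which is analytic at $u=\mathbf 1$, and fix $m\ge0$.*

(i) *The solution $L_m$ has property (P) with a function $H_m(t,u)=\sum_kc_{m,k}(u)t^k$ analytic at $(0,\mathbf 1)$. In particular, the $c_{m,k}$ are analytic at $\mathbf 1$, and*

$$[z^n]L_m(z,u)\sim[z^n]\sum_{k\ge0}c_{m,k}(u)\Bigl(1-\frac z{\rho(u)}\Bigr)^{k/2}$$

*in the sense of (2.1), uniformly for $u$ near $\mathbf 1$.*

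(ii) *For $M>m$, keep the equations of the levels below $M$ and close the system with $L_M=K(L_M,L_M,w)$. This finite system can be solved level by level, from $M$ downwards. Its solution at level $m$ satisfies* (i) *with coefficients $c^{[M]}_{m,k}$. There are constants $q<1$, $\delta>0$ and $C'$, independent of $k$ and $M$, such that*

$$\|c_{m,k}(u)-c_{m,k}^{[M]}(u)\|\le C'\delta^{-k}q^M\qquad\text{for }\|u-\mathbf 1\|<\delta.$$

*Proof.* We first assume that $Q\ne0$, so that Proposition 3.5 applies.

*First part: expansions.* By (P), the function $L$ is continuous on $\Delta_\varepsilon\cup\{\omega\}$. This set contains all points $(z,\mathbf 1)$ with $|z|\le\rho$. By compactness, after decreasing $\varepsilon$ we have $(L(w),w)\in U$ for all $w\in\Delta_\varepsilon$. Thus $\Phi_m(L(w),w)$ is analytic on $\Delta_\varepsilon$.

The series $L_m$ converges near $(0,\mathbf 1)$ because $0\preceq L_m\preceq L$. There it agrees with $\Phi_m(L(w),w)$ whenever $|u|<\mathbf 1$, and hence everywhere by the identity theorem. So $L_m$ has property (P) with

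$$H_m(t,u)=\Phi_m\bigl(h(t,u),\ \rho(u)(1-t^2),\ u\bigr). \tag{3.8}$$

At $(t,u)=(0,\mathbf 1)$ the argument of $\Phi_m$ is $(\tau,\omega)\in U$. Choose $\delta>0$ so that this argument is analytic and stays in $U$ for $|t|\le\delta$ and $\|u-\mathbf 1\|\le\delta$. Then $H_m$ is analytic there, and Proposition 2.4 gives (i).

*Second part: truncation.* Replace $K_j$ by $K$ for all $j\ge M$. The new infinite system satisfies our hypotheses with the same $K$, $C$ and $\beta$, and so with the same $U$, $q$, $v$ and $\delta$. Its solution equals $L$ at the levels $j\ge M$. By the uniqueness in Lemma 3.4, each lower level is determined by the next one. The levels $0,\dots,M$ therefore solve the finite system of (ii), and (i) applies to them.

The iterate $X_m^k$ involves only $K$ and $K_m,\dots,K_{m+k-1}$. Thus the two systems have the same iterate $X_m^{M-m}$. Applying (3.5) to both, we get

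$$|\Phi_m-\Phi_m^{[M]}|\le\frac{2q^M}{1-q}\,v\qquad\text{on }U.$$

By (3.8), the same bound holds for $H_m-H_m^{[M]}$. Cauchy's estimate on the circle $|t|=\delta$ gives (ii).

*Third part: the case $Q=0$.* Now neither $K$ nor any $K_m$ involves $b$. The levels are independent, so the error in (ii) is zero. If $K_m=K$, then $L_m=L$ and (i) holds. Otherwise we show that $L_m$ converges at $\lambda\omega$ for some $\lambda>1$. Then (i) holds with $H_m(t,u)=L_m(\rho(u)(1-t^2),u)$.

Put $G_\lambda(y)=K_m(y,y,\lambda\omega)$. We have $G_1(\tau)\le\tau$, and the inequality is strict in at least one coordinate. If $0\le y\le\tau$ and $y_j<\tau_j$, then $G_1(y)_i<\tau_i$ for every edge $i\to j$ of the limiting system. The iterates $G_1^k(\tau)$ are non-increasing, so irreducibility gives $G_1^d(\tau)<\tau$.

By continuity, $G_\lambda^d(\tau)<\tau$ for some $\lambda>1$. Monotonicity then gives $G_\lambda^{kd}(0)\le\tau$ for all $k$. These vectors are the values at $\lambda\omega$ of non-negative series which converge coefficientwise to $L_m$, by Lemma 3.4. Hence $L_m(\lambda\omega)\le\tau$. ∎

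**Remark 3.7.** Hypothesis (3.2) is strictly weaker than condition 3. That condition forces $E_m(L,L,z,\mathbf 1)$ to converge beyond $\rho$, which is possible only if $E_m$ involves neither $a$ nor $b$. Under (3.2), the terms containing unknowns may vary with the level as well.

## 4. Leading terms

The hypotheses do not force the square-root term to be present at every level. For instance, take $K=z+z^2+zab$ and $K_0=zab$, with $K_m=K$ for $m\ge1$. Then $L_0=0$. The next statement shows that the term is absent only when the singularity itself is.

**Proposition 4.1.** *Under the hypotheses of Theorem 3.6, let $f$ be a component of some $L_m$, with Puiseux coefficients $c_k$. Then one of the following holds.*

(a) *We have $c_1(\mathbf 1)<0$ and, uniformly for $u$ near $\mathbf 1$,*

$$[z^n]f(z,u)\sim-\frac{c_1(u)}{2\sqrt\pi}\,\rho(u)^{-n}n^{-3/2}.$$

(b) *The series $f$ converges at $\lambda\omega$ for some $\lambda>1$, so all $c_k$ with odd $k$ vanish.*

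*If $Q\ne0$, then* (a) *holds for all components at all sufficiently high levels.*

*Proof.* The case $Q=0$ was settled in the third part above, so let $Q\ne0$. By (3.5) with $k=0$, the functions $H_m$ converge uniformly to $h$ near $(0,\mathbf 1)$. Since $\partial_th(0,\mathbf 1)<0$, alternative (a) holds at all high levels.

Delete from the equations every monomial containing a component which is identically zero. If a component $g$ still occurs in the equation of $f$, then $f(z,\mathbf 1)\succeq\kappa z^sg(z,\mathbf 1)$ for some $\kappa>0$ and $s\ge0$. By (2.1), alternative (a) for $g$ then implies (a) for $f$. So (a) holds whenever chains of such dependencies lead from $f$ to arbitrarily high levels.

Otherwise $f$ belongs to a finite closed subsystem. The Jacobian of this subsystem, evaluated at the solution at $w=\omega$, is block triangular. Its diagonal blocks are dominated by principal submatrices of $P$, and $\operatorname{spr}(P)<1$ by Proposition 2.1 and (3.3). By the implicit function theorem, $\lambda\mapsto f(\lambda\omega)$ is analytic at $\lambda=1$. This series has non-negative coefficients, so Pringsheim's theorem [9, Theorem IV.6] gives (b). ∎

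**Example 4.2.** In (1.1) we have $L_m\succeq zL_{m+1}$, so (a) holds at every level. We recover the asymptotic number of closed λ-terms found in [3], together with a complete expansion.

**Remark 4.3.** Theorem 3.6 fails without the inequality $K_m\succeq0$. Take $K=z+za^2+zb$, for which $\rho=1/3$ and $\tau=1$. Let $K_0=K-10z$, and let $K_m=K$ for $m\ge1$. Then

$$L_0=\frac{1-\sqrt{1+36z^2-4z^2L}}{2z}.$$

By Rouché's theorem, the radicand has two zeros in $|z|<1/4$. It is positive on the real diameter of this disc, so the zeros are conjugate and simple. Hence $L_0$ has radius of convergence smaller than $\rho$.

## 5. Conclusions

The transfer theorem for forward recursive systems comes down to the inequality $\operatorname{spr}(P+\theta Q)<1$, which makes each unknown an analytic function of the limiting solution. The square-root form of that solution is used only afterwards, in the substitution (3.8). The exponential rate is what supplies the factor $\theta<1$, so the argument does not cover systems whose equations converge more slowly.
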